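\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem} \setlist[itemize]{noitemsep,topsep=2pt}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}
\newtheorem{question}[definition]{Question}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Inf}{[\omega]^{\omega}}
\newcommand{\Fin}{[\omega]^{<\omega}}
\newcommand{\bS}{\mathbf{\Sigma}}
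\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\rest}{\!\restriction\!}
\newcommand{\cat}{{}^{\smallfrown}}
\newcommand{\conv}{\mathbf{conv}}

\title{\textbf{Strength and definability of Galvin ideals}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\sloppy

\begin{abstract}
\noindent
An ideal on $\omega$ is Galvin if every open partition of $\Inf$ has a positive homogeneous set inside each positive set. We prove that the same is then true of every Borel partition of finite rank, and that an ideal is Galvin exactly when none of its restrictions is Kat\v{e}tov above an analytic tall ideal. We find all implications between the ideal versions of the Galvin--Prikry theorem for the classes $\bS^0_\alpha$, and we separate the clopen version from the open one and the Borel version from the analytic one. We also prove that a coanalytic ideal extends to an $F_\sigma$ ideal if and only if it has a transfinitely iterated Bolzano--Weierstrass property. It follows that every coanalytic Nash-Williams ideal is Fr\'echet, so there are no coanalytic Galvin tall ideals. These results solve four problems of Cano, Di Prisco and Uzc\'ategui-Aylwin.

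\smallskip

\noindent \textit{Key words and phrases:} Galvin ideals, Galvin--Prikry theorem, coanalytic ideals, Kat\v{e}tov order.

\smallskip

\noindent \textit{2020 Mathematics Subject Classification:} 03E02, 03E05, 03E15, 05D10.
\end{abstract}

\section{Introduction}

Infinite-dimensional Ramsey theory provides infinite homogeneous sets for definable partitions of $\Inf$. This was done for clopen partitions by Nash-Williams \cite{NashWilliams}, for open ones by Galvin \cite{Galvin}, for Borel ones by Galvin and Prikry \cite{GP}, and for analytic ones by Silver \cite{Silver}. Each of these theorems has an ideal version, which asks for a homogeneous set that is positive for a given ideal. Mathias \cite{Mathias} and Farah \cite{Farah} showed that all four hold for selective and semiselective ideals, respectively. Semiselectivity is more than what is needed \cite[Example 2.2]{Farah}, and this raises two basic problems: which of the ideal versions imply which, and how simply can one define a tall ideal that satisfies them?

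Both problems were taken up by Cano, Di Prisco and Uzc\'ategui-Aylwin in \cite{CDU}, where the ideals satisfying the clopen and the open versions are named Nash-Williams and Galvin ideals. Concerning the first problem, they ask whether a Galvin ideal must satisfy the Borel version, whether it must satisfy the analytic version, and whether a Nash-Williams tall ideal can fail to be Galvin (see \cite[Questions 4.8, 4.20 and 4.48]{CDU}).

Concerning the second problem, a coanalytic tall ideal can satisfy Ramsey's theorem for pairs \cite{HMTU}, and even Nash-Williams' theorem for any one barrier \cite[Theorem 4.29]{CDU}. Hru\v{s}\'ak's question \cite[Question 5.19]{Hrusak} about Borel examples for pairs is not treated here. A Galvin tall ideal can be $\bP^1_2$ \cite{GU}, but it cannot be analytic, as is deduced in \cite[Proposition 4.12]{CDU} from a theorem of Greb\'ik and Vidny\'anszky \cite{GV}. The coanalytic case is left open in \cite[Subsection 4.1]{CDU}, and Pelayo G\'omez \cite{PG} asks about Borel Nash-Williams tall ideals. We answer all these questions on Galvin and Nash-Williams ideals in $\mathrm{ZFC}$.

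In Section \ref{sec:prelim}, we fix the notation, state the results that we quote, and introduce a weak form of homogeneity that is used throughout.

In Section \ref{sec:GP}, we show that countably many partitions can be handled through a single partition of the same complexity. We deduce that a Galvin ideal satisfies the Galvin--Prikry theorem for all Borel sets of finite rank, and that an ideal is Galvin if and only if none of its restrictions is Kat\v{e}tov above an analytic tall ideal (Theorem \ref{thm:galvin}). The second statement extends to arbitrary ideals the characterization of selective ultrafilters by means of analytic tall ideals, due to Mathias \cite{Mathias}.

In Section \ref{sec:coanalytic}, we prove that every coanalytic Nash-Williams ideal is Fr\'echet (Theorem \ref{thm:frechet}). The main step is of independent interest. Hru\v{s}\'ak \cite[Question 5.16]{Hrusak} asked whether the Bolzano--Weierstrass property $\mathrm{FinBW}$ characterizes the Borel ideals that extend to an $F_\sigma$ ideal. Kwela \cite{Kwela} showed that it does not, and suggested that a more elaborate condition of this kind might. We prove that the right condition, for all coanalytic ideals, is a transfinite iteration of $\mathrm{FinBW}$ (Theorem \ref{thm:extension}).

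In Section \ref{sec:examples}, we show that these results are sharp. We construct a Nash-Williams tall ideal which is not Galvin, a Galvin tall ideal for which the Galvin--Prikry theorem fails at the class $\bD^0_\omega$, and a tall ideal which satisfies the Galvin--Prikry theorem but not Silver's theorem (Theorems \ref{thm:NW}, \ref{thm:levels} and \ref{thm:borel}). More generally, the ideal version for $\bS^0_\alpha$ sets implies the one for $\bS^0_\beta$ sets precisely when $\beta<\alpha\cdot\omega$.

\section{Ideals and Ramsey sets}
\label{sec:prelim}

\subsection{Notation and known results}

Our terminology is that of \cite{CDU} and \cite{Kechris}. Ideals are proper and contain the finite sets, and ultrafilters are nonprincipal. The sets outside an ideal $\I$ are called positive and form the coideal $\I^+$; for $A\in\I^+$, we put $\I\rest A=\I\cap\wp(A)$. An ideal $\I$ is \textit{tall} if every infinite set has an infinite subset in $\I$. It is \textit{Fr\'echet} if every positive set has an infinite subset $B$ with $[B]^\omega\subseteq\I^+$. It is $p^+$ if every decreasing sequence of positive sets has a positive pseudo-intersection. We write $\J\leq_K\I$ if there is a function under which the preimage of every member of $\J$ lies in $\I$.

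For $X\in\Inf$, let $X(0)<X(1)<\cdots$ be its elements, let $r_n(X)=\{X(i):i<n\}$, and let $X/m=\{n\in X:n>m\}$. For $s\in\Fin$, the set of all $X\in\Inf$ having $s$ as an initial segment is denoted by $[s]$, and $s<X$ means that all elements of $s$ are below $\min X$. The space $\Inf$ carries the metrizable topology, whose open sets are those of the form $\Op_\F=\bigcup_{s\in\F}[s]$ with $\F\subseteq\Fin$. Note that $[H]^\omega\cap\Op_\F=\emptyset$ if and only if $[H]^{<\omega}\cap\F=\emptyset$, for infinite $H$. An infinite set $H$ is \textit{homogeneous} for $\X\subseteq\Inf$ if $[H]^\omega$ is contained in $\X$ or disjoint from $\X$.

\begin{definition}
Let $\I$ be an ideal on $\omega$. A set $\X\subseteq\Inf$ is \textit{$\I^+$-Ramsey} if every positive set has a positive subset that is homogeneous for $\X$. Given a class $\Gamma$ of subsets of $\Inf$, the ideal $\I$ is \textit{$\Gamma$-Ramsey} if all members of $\Gamma$ are $\I^+$-Ramsey.
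\end{definition}

The \textit{Galvin} ideals are the $\bS^0_1$-Ramsey ones \cite[Proposition 4.7]{CDU}. An ideal is \textit{Nash-Williams} if, for every coloring of a barrier on $\omega$ with two colors, every positive set has a positive subset on which the coloring is constant. It is \textit{Ramsey} if this holds for the barrier $[\omega]^2$.

\begin{fact}\label{fact:NW}
An ideal is Nash-Williams if and only if it is $\bD^0_1$-Ramsey.
\end{fact}

\begin{proof}
A coloring of a barrier induces a clopen partition of $\Inf$ with the same homogeneous sets, which gives one direction. Conversely, let $\I$ be Nash-Williams and let $\mathcal C$ be clopen. The sets $s$ such that $[s]$ meets both $\mathcal C$ and its complement form a well-founded tree $T$. Take a uniform barrier $\mathcal B$ of rank greater than that of $T$; its restrictions to infinite sets all have the same rank (see \cite[Subsection 4.4]{CDU}). Every positive set has a positive subset $H$ such that one of the conditions $b\in T$, $[b]\subseteq\mathcal C$, $[b]\cap\mathcal C=\emptyset$ holds for all $b\in\mathcal B$ contained in $H$. The first is excluded by the choice of the rank, so $H$ is homogeneous for $\mathcal C$.
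\end{proof}

We shall use the following results.

\begin{proposition}[\cite{GP,Silver}]\label{prop:silver}
If $\X\subseteq\Inf$ is analytic or coanalytic, then every infinite set has an infinite subset that is homogeneous for $\X$.
\end{proposition}

\begin{proposition}[\cite{Louveau}; see also {\cite[Section 7.2]{Todorcevic}}]\label{prop:louveau}
If $\U$ is an ultrafilter and $\X\subseteq\Inf$ is analytic, then there are sets $U_s\in\U$, for $s\in\Fin$, such that $\{X\in\Inf:(\forall i)(X(i)\in U_{r_i(X)})\}$ is contained in $\X$ or disjoint from $\X$.
\end{proposition}

\begin{proposition}[{\cite[Proposition 4.21]{CDU}}, based on \cite{GV}]\label{prop:hereditary}
If $\I$ is Galvin, then every analytic subset of $\Inf$ that is closed under infinite subsets is $\I^+$-Ramsey.
\end{proposition}

\begin{proposition}[{\cite[Theorem 28.5 and Section 34.B]{Kechris}}]\label{prop:dst}
Let $P$ be a Polish space.
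\begin{itemize}
\item[(1)] If coanalytic sets $C_n$, for $n\in\omega$, cover $P$, then there are Borel sets $B_n\subseteq C_n$ that cover $P$.
\item[(2)] For every coanalytic $C\subseteq P$ there is $\varphi:P\to\omega_1+1$ such that $C=\{p:\varphi(p)<\omega_1\}$ and the relation $\varphi(p)<\varphi(q)$ is coanalytic.
\end{itemize}
\end{proposition}

Finally, every $F_\sigma$ ideal is $p^+$ (see \cite[Lemma 3.3]{HMTU}). Observe that if $\J$ is $p^+$ and $\U$ is an ultrafilter extending its dual filter, then every countable subfamily of $\U$ has a pseudo-intersection in $\J^+$.

\subsection{Sparse sets}

Given $g\in\omega^\omega$, a set $X\subseteq\omega$ is \textit{$g$-sparse} if all its elements exceed $g(0)$, and $n>g(m)$ whenever $m<n$ belong to $X$. This property passes to subsets, and every infinite set has an infinite $g$-sparse subset. We say that a statement holds \textit{for all sparse $X\subseteq H$} if there is $g$ such that it holds for all infinite $g$-sparse subsets of $H$.

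\begin{definition}
An infinite set $H$ \textit{settles} $\X\subseteq\Inf$ \textit{with value} $1$ if $X\in\X$ for all sparse $X\subseteq H$, and \textit{with value} $0$ if $X\notin\X$ for all sparse $X\subseteq H$.
\end{definition}

\begin{fact}\label{fact:sparse}
The following hold:
\begin{itemize}
\item[(1)] A homogeneous set for $\X$ settles $\X$. If $H$ settles $\X$, then so does every infinite $H'\subseteq^*H$, with the same value.
\item[(2)] Given $g_j\in\omega^\omega$ for $j\in\omega$, there is $g$ such that $X/m$ is $g_j$-sparse whenever $X$ is $g$-sparse and $j\leq m\in X$.
\item[(3)] If $\I$ is Ramsey, then for every $g$ each positive set has a positive $g$-sparse subset.
\end{itemize}
\end{fact}

\begin{proof}
For (1), increase $g(0)$ beyond $H'\setminus H$. For (2), put $g(m)=\max\{g_j(l):j,l\leq m\}$. For (3), color a pair $m<n$ according to whether $n>g(m)$. On an infinite homogeneous set this inequality always holds, and it remains to delete finitely many points.
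\end{proof}

For $\X\subseteq\Inf$ and $s\in\Fin$, let $\X[s]=\{Y\in\Inf:s\cup Y\in\X\}$, a continuous preimage of $\X$.

\begin{lemma}\label{lem:reading}
Let $N\subseteq\omega$, and suppose that $H$ settles $\X_n[s]$ with value $\varepsilon(n,s)$ for all $n\in N$ and $s\in\Fin$. Then, for each $s$, all sparse $Y\subseteq H$ satisfy
\[
(\forall n\in N)\;\bigl(s\cup Y\in\X_n\iff\varepsilon(n,s\cup r_{n+1}(Y))=1\bigr).
\]
\end{lemma}

\begin{proof}
Let $g_{n,t}$ witness that $H$ settles $\X_n[s\cup t]$. Choose $g$ with $g(m)\geq g_{n,t}(l)$ whenever $n,l\leq m$, $n\in N$ and $t\subseteq[0,m]$. Let $Y\subseteq H$ be infinite and $g$-sparse, let $n\in N$, and put $t=r_{n+1}(Y)$. Since $\max t=Y(n)\geq n$, the set $Y\setminus t$ is $g_{n,t}$-sparse. Hence it belongs to $\X_n[s\cup t]$ if and only if $\varepsilon(n,s\cup t)=1$.
\end{proof}

\section{An ideal version of the Galvin--Prikry theorem}
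\label{sec:GP}

The usual proof of the Galvin--Prikry theorem applies Galvin's lemma infinitely many times and then diagonalizes. Without semiselectivity, the diagonalization may fall into the ideal. In this section we show that each such infinite sequence of applications can be replaced by a single one.

\subsection{Countably many partitions at once}

For $Y,Z\in\Inf$, write $Y\lhd Z$ if $Y(i)<Z(i)<Y(i+1)$ for all $i$.

\begin{lemma}\label{lem:interleave}
Let $\X\subseteq\Inf$ be coanalytic and let $H\in\Inf$. Suppose that $Z\in\X$ implies $Y\in\X$ whenever $Y\lhd Z$ are subsets of $H$. Then $H$ settles $\X$.
\end{lemma}

\begin{proof}
Take $M\subseteq H$ homogeneous for $\X$, and let $g(m)=\min(M/m)$. If $X\in[H]^\omega$ is $g$-sparse, then $M$ has a point below $\min X$ and a point strictly between any two points of $X$. So there are $Y,Z\in[M]^\omega$ with $Y\lhd X$ and $X\lhd Z$. If $[M]^\omega\subseteq\X$, then $Z\in\X$ and hence $X\in\X$. Otherwise $Y\notin\X$ and hence $X\notin\X$.
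\end{proof}

To obtain the hypothesis of this lemma we compare ranks. The shift argument below is the one that shows that well-orders are better quasi-orders.

\begin{lemma}\label{lem:comparison}
Let $\Gamma$ be $\bD^0_\alpha$ or $\bS^0_\alpha$, where $1\leq\alpha<\omega_1$, or let $\Gamma$ be $\bP^1_1$. For every sequence $\{\X_n\}_{n\in\omega}$ of sets in $\Gamma$ there is $\Y\in\Gamma$ such that every homogeneous set $H$ for $\Y$ satisfies $[H]^\omega\cap\Y=\emptyset$ and settles each $\X_n$.
\end{lemma}

\begin{proof}
Choose maps $\varphi_n:\Inf\to\omega_1+1$ such that $\X_n=\{X:\varphi_n(X)<\omega_1\}$ and the relation $\varphi_n(Z)<\varphi_n(Y)$ is in $\Gamma$. For $\bD^0_\alpha$, let $\varphi_n=0$ on $\X_n$. For $\bS^0_\alpha$, write $\X_n$ as the union of a sequence of $\bD^0_\alpha$ sets, and let $\varphi_n(X)$ be the index of the first one containing $X$. For $\bP^1_1$, use Proposition \ref{prop:dst}(2).

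For $W\in\Inf$, put $W^e=\{W(2i):i\in\omega\}$ and $W^o=\{W(2i+1):i\in\omega\}$. Define
\[
\mathcal W_n=\{W:\varphi_n(W^o)<\varphi_n(W^e)\},\qquad
\Y=\{X:(\exists n\leq\min X)(X/\min X\in\mathcal W_n)\}.
\]
The class $\Gamma$ is closed under continuous preimages, finite unions, and definitions by cases over a countable clopen partition. Thus $\Y\in\Gamma$.

Let $H$ be homogeneous for $\Y$. If $[H]^\omega\subseteq\Y$, then finitely many of the sets $\mathcal W_n$ cover $[H/\min H]^\omega$, and Proposition \ref{prop:silver} gives $n$ and an infinite $M$ with $[M]^\omega\subseteq\mathcal W_n$. Put $M_j=M\setminus r_j(M)$. Since $M_j^o=M_{j+1}^e$, the ordinals $\varphi_n(M_j^e)$ decrease strictly, which is absurd. Therefore $[H]^\omega\cap\Y=\emptyset$. Applying this to sets of the form $\{m\}\cup Y\cup Z$, we get
\begin{equation}\label{eq:compare}
\varphi_n(Y)\leq\varphi_n(Z)\quad\text{whenever } n\leq m\in H \text{ and } Y\lhd Z \text{ are subsets of } H/m.
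\end{equation}
By Lemma \ref{lem:interleave}, the set $H/m$ settles $\X_n$ for $n\leq m\in H$, and hence so does $H$.
\end{proof}

\begin{proposition}\label{prop:parallel}
Let $\Gamma$ be as in Lemma \ref{lem:comparison} and let $\I$ be a $\Gamma$-Ramsey ideal. Given $A\in\I^+$ and a sequence $\{\X_n\}_{n\in\omega}$ in $\Gamma$, there is a positive $B\subseteq A$ such that, for every $n$, the set $B$ settles $\X_n$ and $\X_n\cap[B]^\omega$ is clopen in $[B]^\omega$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:comparison}, some positive $H\subseteq A$ settles all the sets $\X_n[s]$. Take $g$ as given by Lemma \ref{lem:reading} for $s=\emptyset$. As $\Gamma$ contains the clopen sets, $\I$ is Ramsey, so $H$ has a positive $g$-sparse subset $B$. For $Y\in[B]^\omega$, membership in $\X_n$ depends only on $r_{n+1}(Y)$.
\end{proof}

\begin{theorem}\label{thm:climb}
Let $1\leq\alpha<\omega_1$. Every $\bS^0_\alpha$-Ramsey ideal is $\bS^0_\beta$-Ramsey for all $1\leq\beta<\alpha\cdot\omega$.
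\end{theorem}

\begin{proof}
It suffices to prove that a $\bS^0_\alpha$-Ramsey ideal $\I$ is $\bS^0_{\alpha+\alpha}$-Ramsey, since this step can be repeated.

We claim that for every $\gamma\geq1$ and $\X\in\bS^0_{\alpha+\gamma}$ there is a countable family $\mathfrak F$ of $\bS^0_\alpha$ sets with the following property: if all members of $\mathfrak F$ are relatively clopen in a subspace $P$ of $\Inf$, then $\X\cap P$ is $\bS^0_\gamma$ in $P$. For $\gamma=1$, this holds because $\X$ is a countable union of $\bP^0_\alpha$ sets. For $\gamma>1$, the set $\X$ is a countable union of sets of classes $\bP^0_{\alpha+\gamma_i}$ with $1\leq\gamma_i<\gamma$, and we join the families given by induction for their complements.

Now let $\X\in\bS^0_{\alpha+\alpha}$ and $A\in\I^+$. By the claim and Proposition \ref{prop:parallel}, there are a positive $B\subseteq A$ and $\X'\in\bS^0_\alpha$ with $\X\cap[B]^\omega=\X'\cap[B]^\omega$. A positive subset of $B$ that is homogeneous for $\X'$ is homogeneous for $\X$.
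\end{proof}

\subsection{Characterizations of Galvin ideals}

The implication from (a) to (b) below is essentially \cite[Lemma 4.11]{CDU}. Its converse says that analytic tall ideals are the only obstruction to the Galvin property.

\begin{theorem}\label{thm:galvin}
For an ideal $\I$ on $\omega$, the following conditions are equivalent:
\begin{itemize}
\item[(a)] $\I$ is Galvin.
\item[(b)] $\J\not\leq_K\I\rest A$ for every analytic tall ideal $\J$ and every $A\in\I^+$.
\item[(c)] There is no $A\in\I^+$ such that $\I\rest A$ contains an $F_\sigma$ tall ideal on $A$.
\item[(d)] Given $A\in\I^+$ and open sets $\X_n$, for $n\in\omega$, there is a positive $B\subseteq A$ such that $B/m$ is homogeneous for $\X_n$ whenever $n\leq m\in B$.
\item[(e)] Every Borel subset of $\Inf$ of finite rank is $\I^+$-Ramsey.
\end{itemize}
\end{theorem}

\begin{proof}
$[\text{(a)}\Longrightarrow\text{(b)}]$. Suppose that $f$ witnesses $\J\leq_K\I\rest A$, and let $\X=\{X\in[A]^\omega:f[X]\in\J\}$. This set is analytic, closed under infinite subsets, and contained in $\I$. Every $X\in[A]^\omega$ has a subset in $\X$: take $X$ itself if $f[X]$ is finite, and otherwise take $X\cap f^{-1}[Y]$ for an infinite $Y\subseteq f[X]$ in $\J$. So no positive subset of $A$ is homogeneous for $\X$, contrary to Proposition \ref{prop:hereditary}.

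$[\text{(b)}\Longrightarrow\text{(c)}]$. An inclusion between ideals is a Kat\v{e}tov reduction.

$[\text{(c)}\Longrightarrow\text{(d)}]$. Let $\K\subseteq\wp(\omega)$ be a closed family that is closed under subsets and contains an infinite subset of each infinite set. Then every $A\in\I^+$ has a positive subset in $\K$. Indeed, otherwise $\K\cap\wp(A)$ and the finite subsets of $A$ would generate an $F_\sigma$ tall ideal on $A$ contained in $\I\rest A$.

Let $\Y=\Op_\F$ be the open set given by Lemma \ref{lem:comparison} for $\{\X_n\}_{n\in\omega}$. By that lemma and Proposition \ref{prop:silver}, the previous paragraph applies to $\K=\{H\subseteq\omega:[H]^{<\omega}\cap\F=\emptyset\}$. It yields a positive $H\subseteq A$ that settles each $\X_n$, say by means of $g_n$. Take $g$ as in Fact \ref{fact:sparse}(2). The previous paragraph also applies to the family of $g$-sparse sets, and a positive $g$-sparse $B\subseteq H$ is as required.

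$[\text{(d)}\Longrightarrow\text{(a)}]$. Use a constant sequence.

$[\text{(a)}\Longleftrightarrow\text{(e)}]$. This is Theorem \ref{thm:climb} for $\alpha=1$.
\end{proof}

\section{Coanalytic ideals}
\label{sec:coanalytic}

In this section we characterize the coanalytic ideals that extend to an $F_\sigma$ ideal, and we apply the result to Nash-Williams ideals.

\subsection{An iterated Bolzano--Weierstrass property}

A set $E$ \textit{splits} $Y$ if both $Y\cap E$ and $Y\setminus E$ are infinite. An ideal $\I$ is $\mathrm{FinBW}$, or equivalently $\conv\not\leq_K\I$, when for every countable family of sets there is a positive set split by none of them (see \cite{FMRS,Meza}). We strengthen this by allowing each set of the family to depend on the sides chosen for the earlier ones.

\begin{definition}
A \textit{scheme} of length $\alpha<\omega_1$ is a sequence of Borel maps $A_\xi:2^\xi\to\wp(\omega)$, for $\xi<\alpha$. Given $x\in2^\alpha$, put $A_\xi^x=A_\xi(x\rest\xi)$ if $x(\xi)=1$, and $A_\xi^x=\omega\setminus A_\xi(x\rest\xi)$ if $x(\xi)=0$. An infinite set $Y$ \textit{converges to} $x$ if $Y\subseteq^*A_\xi^x$ for all $\xi<\alpha$, and it is \textit{convergent} if it converges to some $x$.
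\end{definition}

Thus $\mathrm{FinBW}$ is condition (c) below restricted to schemes of constant maps. For Borel ideals, the equivalence of (a) and (b) is due to Meza-Alc\'antara \cite[Theorem 3.2.7]{Meza}.

\begin{theorem}\label{thm:extension}
For a coanalytic ideal $\I$ on $\omega$, the following conditions are equivalent:
\begin{itemize}
\item[(a)] $\I$ is contained in an $F_\sigma$ ideal.
\item[(b)] $\I$ is contained in a $p^+$ ideal.
\item[(c)] Every scheme has a convergent set in $\I^+$.
\end{itemize}
\end{theorem}

The last step of the proof imitates the way in which closed families are read off a winning strategy in the filter games of \cite{LL}. The main work is to build a substitute for the strategy. There we use separation theorems much as in the classical proofs of descriptive dichotomies (see \cite{BMiller}).

\begin{proof}
$[\text{(a)}\Longrightarrow\text{(b)}]$. Every $F_\sigma$ ideal is $p^+$.

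$[\text{(b)}\Longrightarrow\text{(c)}]$. Let $\J\supseteq\I$ be $p^+$, and let $\U$ be an ultrafilter extending its dual filter. Given a scheme, define $x$ by recursion so that every $A_\xi^x$ is in $\U$. A pseudo-intersection of these sets in $\J^+$ converges to $x$.

$[\text{(c)}\Longrightarrow\text{(a)}]$. Fix a continuous map $f:\omega^\omega\to\Inf$ with range $\I^+$. For $u\in\omega^{<\omega}$, let $N_u\subseteq\omega^\omega$ be the set of extensions of $u$. A \textit{node} is a pair $t=(s,u)\in\Fin\times\omega^{<\omega}$, and we associate with it the analytic set
\[
\mathcal P_t=\{Y\in\Inf:s<Y\,\wedge\,s\cup Y\in f[N_u]\}.
\]
For the root $t_0=(\emptyset,\emptyset)$ we have $\mathcal P_{t_0}=\I^+$. A \textit{successor of $(s,u)$ inside $X$} is a node $(s\cup a,u\cat l)$, where $l\in\omega$ and $a$ is a nonempty finite subset of $X$ with $s<a$. Let $\tau\subseteq\tau'$ be nonempty finite sets of nodes and let $m\geq1$. We call $\tau'$ an \textit{$m$-extension} of $\tau$ if for every $p:\omega\to m$ there is $i<m$ such that each $t\in\tau$ has a successor inside $p^{-1}(i)$ belonging to $\tau'$.

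A \textit{test} $\theta$ consists of a scheme, of length $\alpha$ say, and Borel maps $W_n:2^\alpha\to\wp(\omega)$, for $n\in\omega$, such that $W_{n+1}(x)\subseteq W_n(x)$, and $Y\subseteq^*W_n(x)$ whenever $Y$ converges to $x$. We say that $Y$ \textit{fits} $x$ if $Y$ converges to $x$ and $Y/n\subseteq W_n(x)$ for infinitely many $n\in\omega$. This relation is Borel, and it is inherited by infinite subsets of $Y$. Define
\[
G_\theta(x)=\{t:(\forall k)(\exists Y\in\mathcal P_t)(Y\text{ fits }x\,\wedge\,Y\subseteq W_k(x))\}.
\]
A nonempty finite set of nodes $\tau$ is \textit{coherent} if for every test $\theta$ there is $x$ with $\tau\subseteq G_\theta(x)$.

\medskip
\textit{Claim 1.} The set $\{t_0\}$ is coherent.

Given a test, use (c) to find $Y\in\I^+$ converging to some $x$. Choose $n_0<n_1<\cdots$ with $Y/n_{j+1}\subseteq W_{n_j}(x)$, and for $e<2$ let $Y_e=Y\cap\bigcup_j(n_{2j+e},n_{2j+e+1}]$. If $n=n_{2j+e+1}$, then $Y_e/n\subseteq Y/n_{2j+e+2}\subseteq W_n(x)$. One of $Y_0$, $Y_1$ is positive, and it fits $x$. Its tails witness that $t_0\in G_\theta(x)$.

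\medskip
\textit{Claim 2.} Given tests $\theta_j$, for $j\in\omega$, there is a test $\theta$ such that for all $x$ and $j$ we have $G_\theta(x)\subseteq G_{\theta_j}(x_j)$ for some $x_j$.

Concatenate the schemes. A point $x$ for the resulting scheme is a concatenation of points $x_j$, and a set converges to $x$ exactly when it converges to $x_j$ in the $j$-th scheme for each $j$. Put $W_n(x)=\bigcap_{j\leq n}W^j_n(x_j)$, where the maps $W^j_n$ come from $\theta_j$. A set that fits $x$ fits each $x_j$, and $W_{\max\{j,k\}}(x)\subseteq W^j_k(x_j)$. The claim follows.

\medskip
\textit{Claim 3.} If $\tau$ is coherent and $m\geq1$, then $\tau$ has a coherent $m$-extension.

Suppose not. There are only countably many finite sets of nodes, so by Claim 2 there is a test $\theta$, of length $\alpha$ say, such that no $G_\theta(x)$ includes an $m$-extension of $\tau$. Let $C_{t,k}$ be the coanalytic set of those $x\in2^\alpha$ for which no $Y\in\mathcal P_t$ both fits $x$ and is contained in $W_k(x)$. For each $m$-extension $\tau'$ of $\tau$, the sets $C_{t,k}$ with $t\in\tau'$ and $k\in\omega$ cover $2^\alpha$. Apply Proposition \ref{prop:dst}(1) to each of these covers and take unions over $\tau'$. We obtain Borel sets $B_{t,k}\subseteq C_{t,k}$ such that, for every $x$, the set
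\[
G(x)=\{t:(\forall k)(x\notin B_{t,k})\}
\]
includes no $m$-extension of $\tau$. Clearly $G_\theta(x)\subseteq G(x)$.

Let $K(x)$ be the set of all $p\in m^\omega$ such that, for every $i<m$, some $t\in\tau$ has no successor inside $p^{-1}(i)$ belonging to $G(x)$. For a finite set of nodes $\rho\supseteq\tau$, define $K_\rho(x)$ in the same way with $G(x)\cap\rho$ in place of $G(x)$. The sets $K_\rho(x)$ are clopen and decrease as $\rho$ grows, and their intersection is $K(x)$ because $\tau$ is finite. If $\tau\subseteq G(x)$, then each $K_\rho(x)$ is nonempty, since $G(x)\cap\rho$ is not an $m$-extension of $\tau$; by compactness, $K(x)\neq\emptyset$. Let $p_x$ be the lexicographically least member of $K(x)$, or the zero function if $K(x)$ is empty. The map $x\mapsto p_x$ is Borel, because $K(x)$ meets a given clopen set if and only if every $K_\rho(x)$ does.

Next, let $k_x(t)$ be the least $k$ with $x\in B_{t,k}$, and let $k_x(t)=0$ if $t\in G(x)$. Put
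\[
g_x(n)=n+\max\{k_x(s\cup a,u\cat l):(s,u)\in\tau,\ a\subseteq[0,n],\ l\leq n\}.
\]
This is increasing in $n$ and Borel in $x$. We define a test $\theta'$ of length $\alpha+m$ by appending the sets $p_x^{-1}(i)$, for $i<m$, to the scheme of $\theta$, and putting
\[
W'_n(x\cat v)=W_{g_x(n)}(x)\cap p_x^{-1}(\{i<m:v(i)=1\})\qquad(x\in2^\alpha,\ v\in2^m).
\]
If $Y$ converges to $x\cat v$, then $Y$ converges to $x$, there is exactly one $i$ with $v(i)=1$, and $Y\subseteq^*p_x^{-1}(i)$. So $\theta'$ is indeed a test. Since $W'_n(x\cat v)\subseteq W_n(x)$, a set that fits $x\cat v$ also fits $x$, and $G_{\theta'}(x\cat v)\subseteq G_\theta(x)$.

By coherence, there is $x\cat v$ with $\tau\subseteq G_{\theta'}(x\cat v)$. In particular some set converges to $x\cat v$; let $i$ be the unique index with $v(i)=1$. As $\tau\subseteq G(x)$, we have $p_x\in K(x)$, so some $t=(s,u)\in\tau$ has no successor inside $p_x^{-1}(i)$ belonging to $G(x)$. Take $Y\in\mathcal P_t$ that fits $x\cat v$ and satisfies $Y\subseteq W'_0(x\cat v)\subseteq p_x^{-1}(i)$. Choose $l$ with $s\cup Y\in f[N_{u\cat l}]$, and then $n\geq\max\{l,\min Y\}$ with $Y/n\subseteq W'_n(x\cat v)$. The node
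\[
t'=(s\cup(Y\cap[0,n]),\,u\cat l)
\]
is a successor of $t$ inside $p_x^{-1}(i)$, so $t'\notin G(x)$. Hence $x\in C_{t',k}$ for $k=k_x(t')\leq g_x(n)$. However, $Y/n$ belongs to $\mathcal P_{t'}$, fits $x$, and is contained in $W_{g_x(n)}(x)\subseteq W_k(x)$. This contradiction proves Claim 3.

\medskip
Let $\tau_0=\{t_0\}$, let $\tau_m$ be a coherent $m$-extension of $\tau_{m-1}$ for $m\geq1$, and let $T=\bigcup_m\tau_m$. By coherence, $\mathcal P_t\neq\emptyset$ for all $t\in T$. For $t\in T$, the family
\[
\K_t=\{X\subseteq\omega:t\text{ has no successor inside }X\text{ belonging to }T\}
\]
is compact and closed under subsets. Let $\J$ consist of the finite unions of members of $\bigcup_{t\in T}\K_t$. Then $\J$ is $F_\sigma$, and it is closed under subsets and finite unions.

We check that $\I\subseteq\J$. If $X\notin\J$, then $X$ lies in no $\K_t$, so there is an infinite sequence of nodes $(s_j,u_j)\in T$, starting at $t_0$, in which each term is a successor inside $X$ of the preceding one. Choose $w_j\in N_{u_j}$ with $f(w_j)\in[s_j]$. The points $w_j$ converge to $w=\bigcup_ju_j$, so $f(w)=\bigcup_js_j\subseteq X$. Thus $X\in\I^+$.

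It remains to see that $\omega\notin\J$. Otherwise, there are $r\geq1$, a map $p:\omega\to r$ and nodes $t^i\in T$ with $p^{-1}(i)\in\K_{t^i}$ for $i<r$. Take $m\geq r$ such that all $t^i$ are in $\tau_{m-1}$. There is $i<m$ such that each member of $\tau_{m-1}$ has a successor inside $p^{-1}(i)$ belonging to $T$. Then $p^{-1}(i)\neq\emptyset$, so $i<r$, and $p^{-1}(i)\notin\K_{t^i}$, a contradiction.
\end{proof}

Theorem \ref{thm:NW} will show that the implication from (c) to (b) fails for analytic ideals.

\subsection{Coanalytic Nash-Williams ideals}

However long a scheme is, a single clopen partition is enough to enforce convergence.

\begin{lemma}\label{lem:scheme}
For every scheme there is a clopen subset of $\Inf$ all of whose homogeneous sets are convergent.
\end{lemma}

\begin{proof}
Let $\{A_\xi\}_{\xi<\alpha}$ be the scheme. We construct clopen sets $\mathcal C_\xi$ such that, for all $x\in2^\alpha$, if $Y$ settles $\mathcal C_\eta$ with value $x(\eta)$ for every $\eta\leq\xi$, then $Y\subseteq^*A_\xi^x$. A set that settles every $\mathcal C_\xi$ is then convergent, and Lemma \ref{lem:comparison} for $\Gamma=\bD^0_1$ finishes the proof.

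Suppose that $\mathcal C_\eta$ is defined for $\eta<\xi$. Say that $Y$ has \textit{type} $y\in2^\xi$ if it settles each $\mathcal C_\eta$ with value $y(\eta)$. Say that a clopen set $\mathcal E$ \textit{represents} $D\subseteq2^\xi$ if, for every $y$, each set of type $y$ settles $\mathcal E$ with value $\chi_D(y)$. The representable sets form an algebra, which contains $\{y:y(\eta)=1\}$ for each $\eta<\xi$.

Suppose that $\mathcal E_j$ represents $D_j$ for $j\in\omega$, and consider the clopen set $\mathcal E=\{X:X/\min X\in\mathcal E_{\min X}\}$. If $Y$ has type $y$, then by Fact \ref{fact:sparse}(2), all sparse $X\subseteq Y$ satisfy
\begin{equation}\label{eq:represent}
X\in\mathcal E\iff y\in D_{\min X}.
\end{equation}
In particular, if $\chi_{D_j}$ converges pointwise to $\chi_D$, then $\mathcal E$ represents $D$. By the monotone class theorem, every Borel subset of $2^\xi$ is representable.

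Now take $D_j=\{y:j\in A_\xi(y)\}$, and let $\mathcal C_\xi$ be the corresponding set $\mathcal E$. Suppose that $Y$ has type $x\rest\xi$ and settles $\mathcal C_\xi$ with value $x(\xi)$. For any $g$, almost every element of $Y$ is the minimum of an infinite $g$-sparse subset of $Y$. So \eqref{eq:represent} gives $Y\subseteq^*A_\xi^x$.
\end{proof}

Together with Theorem \ref{thm:extension}, this yields the following alternative.

\begin{corollary}\label{cor:alternative}
Every coanalytic ideal on $\omega$ is contained in an $F_\sigma$ ideal or contains all the homogeneous sets of some clopen subset of $\Inf$.
\end{corollary}

\begin{theorem}\label{thm:frechet}
For a coanalytic ideal $\I$ on $\omega$, the following conditions are equivalent:
\begin{itemize}
\item[(a)] $\I$ is Fr\'echet.
\item[(b)] $\I$ is semiselective.
\item[(c)] $\I$ is Galvin.
\item[(d)] $\I$ is Nash-Williams.
\end{itemize}
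In particular, no coanalytic tall ideal is Galvin, or even Nash-Williams.
\end{theorem}

\begin{proof}
$[\text{(a)}\Longrightarrow\text{(b)}\Longrightarrow\text{(c)}\Longrightarrow\text{(d)}]$. These hold for all ideals (see \cite[Subsection 2.1 and Propositions 4.3 and 4.26]{CDU}).

$[\text{(d)}\Longrightarrow\text{(a)}]$. Let $A\in\I^+$. By Fact \ref{fact:NW} and Corollary \ref{cor:alternative}, the coanalytic ideal $\{X\subseteq\omega:X\cap A\in\I\}$ is contained in an $F_\sigma$ ideal $\J$. Let $\U$ be an ultrafilter extending the dual filter of $\J$, and take sets $U_s\in\U$ as in Proposition \ref{prop:louveau} for the analytic set $\I^+$. They have a pseudo-intersection in $\J^+$, whose intersection $H$ with $A$ belongs to $\I^+$.

Choose $g$ such that $H/g(m)\subseteq U_s$ for all $m$ and all $s\subseteq[0,m]$, and use Fact \ref{fact:sparse}(3) to get a $g$-sparse $B\subseteq H$ in $\I^+$. Every $X\in[B]^\omega$ satisfies $X(i)\in U_{r_i(X)}$ for all $i$, so $B$ is homogeneous for $\I^+$. Since $B\in\I^+$, we conclude that $[B]^\omega\subseteq\I^+$.
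\end{proof}

By \cite[Theorem 4.29 and Proposition 4.34]{CDU}, condition (d) cannot be restricted to barriers whose ranks lie below a fixed countable ordinal. In view of the $\bP^1_2$ example of \cite{GU}, the remaining projective case is the following one.

\begin{question}
Does $\mathrm{ZFC}$ prove that there is a $\bS^1_2$ Nash-Williams tall ideal?
\end{question}

\section{Separating the ideal versions}
\label{sec:examples}

Our examples come from trees of almost disjoint families, a method that originates in \cite[Example 2.2]{Farah} and was developed in \cite{HMTU,GU,CDU}. What we add is an estimate of the complexity of recovering a node of the tree from its sparse subsets. This estimate locates a partition with no positive homogeneous set.

Throughout this section, a \textit{space} is a nonempty zero-dimensional Polish space, regarded as a $G_\delta$ subset of $2^\omega$.

\subsection{Ideals defined by selectors}

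Fix a bijection $\sigma\mapsto\ulcorner\sigma\urcorner$ from $2^{<\omega}$ onto $\omega$. For $A\in\Inf$, $x\in2^\omega$ and $k\in\omega$, let
\[
\psi(A,x)=\{A(\ulcorner x\rest n\urcorner):n\in\omega\},\qquad
E_k(A)=\{A(\ulcorner\sigma\urcorner):|\sigma|>k\,\wedge\,\sigma(k)=1\}.
\]
For fixed $A$, the sets $\psi(A,x)$ are almost disjoint. Define $\ell(A,B)\in2^\omega$ by letting $\ell(A,B)(k)=1$ if and only if $B\cap E_k(A)$ is infinite. Then $\ell(A,B)=x$ for every infinite $B\subseteq\psi(A,x)$.

\begin{definition}
A \textit{selector} is a map $S:\Inf\times C_S\to\Inf$, where $C_S\subseteq2^\omega$ has at least two points, such that $S(A,x)\subseteq\psi(A,x)$. A countable family $\mathfrak S$ of selectors is \textit{adequate} for a class $\Gamma\supseteq\bD^0_1$ if for all $\X\in\Gamma$ and $g\in\omega^\omega$ there are $S\in\mathfrak S$ and $x\in C_S$ such that $S(A,x)$ is $g$-sparse and settles $\X$ for every $A$.
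\end{definition}

Given such a family, let $\mathcal A$ be the least set that contains $\omega$ and is closed under the operations $A\mapsto S(A,x)$, for $S\in\mathfrak S$ and $x\in C_S$. Put
\[
\I_{\mathfrak S}=\{X\subseteq\omega:(\forall A\in\mathcal A)(A\not\subseteq^*X)\}.
\]

\begin{lemma}\label{lem:tree}
If $\mathfrak S$ is adequate for $\Gamma$, then $\I_{\mathfrak S}$ is a $\Gamma$-Ramsey ideal.
\end{lemma}

\begin{proof}
Let $A\in\mathcal A$ and $\X\in\Gamma$. Some subset of $A$ in $\mathcal A$ settles $\X$, by means of a function $g$, and it has a $g$-sparse subset $A'\in\mathcal A$. Then $A'$ is homogeneous for $\X$. If $A\subseteq^*X\cup Y$, we apply this to the clopen set $\{Z:\min Z\in X\}$ and get $A'\subseteq X$ or $A'\subseteq^*Y$. It follows that $\I_{\mathfrak S}$ is an ideal. For arbitrary $\X\in\Gamma$, if $A\subseteq^*X$, then $A'\cap X$ is a positive homogeneous subset of $X$.
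\end{proof}

A statement holds \textit{for all fast $B$} if there is $h\in\omega^\omega$ such that it holds for every $B\in\Inf$ with $h(i)\leq B(i)$ for almost all $i$. Such statements are closed under countable conjunctions, and they hold for all sparse $B\subseteq\omega$. A partial map $\widetilde\Phi$ from $P\times\Inf$ to $Q$ \textit{approximates} a partial map $\Phi$ from $P$ to $Q$ if, for each $p$ in the domain of $\Phi$, we have $\widetilde\Phi(p,B)=\Phi(p)$ for all fast $B$.

Suppose that an approximation $\widetilde S$ has been chosen for each $S\in\mathfrak S$. For $w\in\mathfrak S^{<\omega}$, define partial maps $D_w$ on $\Inf$ by
\[
D_\emptyset(B)=\omega,\qquad D_{w\cat S}(B)=\widetilde S\bigl(D_w(B),\,\ell(D_w(B),B),\,B\bigr),
\]
and let $\mathcal D_{w,k}$ be the set of all $B$ such that $D_w(B)$ is defined and contains $k$.

\begin{lemma}\label{lem:decode}
No $\I_{\mathfrak S}$-positive set settles all the sets $\mathcal D_{w,k}$. If these sets are coanalytic, then $\I_{\mathfrak S}$ is tall.
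\end{lemma}

\begin{proof}
Suppose that $A\in\mathcal A$ is obtained from $\omega$ by applying, with any parameters, the selectors listed in $w$. We claim that $D_w(B)=A$ for all fast $B$ contained in $A$. This is clear for $w=\emptyset$. If it holds for $w$ and $A$, then all fast $B$ contained in $S(A,x)$ satisfy $D_w(B)=A$, $\ell(A,B)=x$ and $\widetilde S(A,x,B)=S(A,x)$. So it holds for $w\cat S$ and $S(A,x)$.

Let $H$ be positive, and take $A\subseteq^*H$ and $w$ as above. Pick $S\in\mathfrak S$, distinct $x,y\in C_S$, and $k\in S(A,x)\setminus S(A,y)$. By the claim, the infinite sets $H\cap S(A,x)$ and $H\cap S(A,y)$ settle $\mathcal D_{w\cat S,k}$ with different values. Hence $H$ does not settle it.

If the sets $\mathcal D_{w,k}$ are coanalytic, then by Lemma \ref{lem:comparison} and Proposition \ref{prop:silver}, every infinite set has an infinite subset that settles all of them. That subset is in $\I_{\mathfrak S}$.
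\end{proof}

We measure the complexity of maps between spaces in two ways. A total map has \textit{rank at most $\xi$} if preimages of open sets are $\bS^0_{1+\xi}$. By induction on $\eta$, preimages of $\bS^0_{1+\eta}$ sets are then $\bS^0_{1+\xi+\eta}$. So a map of rank at most $\xi$ followed by one of rank at most $\eta$ has rank at most $\xi+\eta$. A map into a countable product has rank at most $\xi$ if all its coordinates do. The map $\ell$ has finite rank.

A partial map $\Phi$ is a \textit{$\bP^1_1$-map} if preimages of clopen sets are coanalytic. Then the preimage of any coanalytic set $C$ is coanalytic: a point $p$ lies in it if and only if $\Phi(p)$ is defined and, for every $q\notin C$, some basic clopen set contains $\Phi(p)$ but not $q$. Hence the $\bP^1_1$-maps, which include the Borel maps, are closed under composition and pairing.

Our selectors will be defined by transfinite recursion. Let $L$ be a countable set, let $P$ and $Z$ be spaces, fix $z_*\in Z$, and let $\Psi:P\times L\times Z^L\to Z$. For $p\in P$ and a well-ordering $\prec$ of a subset of $L$, coded together with its field, let $\Psi^*(p,\prec)$ be the unique $z\in Z^L$ such that
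\[
z(a)=\Psi(p,a,z_{\prec a})\ \text{ for $a$ in the field of $\prec$},\qquad z(a)=z_*\ \text{ otherwise}.
\]
Here $z_{\prec a}$ agrees with $z$ on the predecessors of $a$ and equals $z_*$ elsewhere.

\begin{fact}\label{fact:recursion}
If $\Psi$ is Borel, then $\Psi^*$ is a $\bP^1_1$-map. If $\Psi$ has rank at most $c<\omega$ and $\prec$ is a fixed well-ordering of type $\gamma$, then $p\mapsto\Psi^*(p,\prec)$ has rank at most $c\cdot\gamma$, which is less than $\gamma+\omega$.
\end{fact}

\begin{proof}
If $\Psi$ is Borel, the displayed equations are a Borel condition on $(p,\prec,z)$. Now $\Psi^*(p,\prec)\in C$ if and only if $\prec$ is a well-ordering and every solution $z$ is in $C$, which is coanalytic for clopen $C$. For the second statement, induction on $\delta<\gamma$ shows that the coordinate at the $\delta$-th element has rank at most $c\cdot\delta+c\leq c\cdot\gamma$. Finally, if $\gamma=\omega\cdot\eta+j$ with $j$ finite, then $c\cdot\gamma\leq\omega\cdot\eta+cj$.
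\end{proof}

Pseudo-intersections will be chosen in a canonical Borel way. Given an infinite set $A$ and sets $H_a$ indexed by a subset of $L$, the $i$-th point is the least element of $A$, above the earlier points, that lies in $H_a$ for all indices $a$ among the first $i$ members of a fixed enumeration of $L$. We obtain a $g$-sparse pseudo-intersection by adding that requirement to the choice. On the Borel set of arguments for which instructions of this kind make no sense, maps are given a constant value.

\subsection{A Nash-Williams non-Galvin tall ideal}

The next lemma is a form of the effective Nash-Williams theorem (compare \cite{Solovay,Avigad,GU}).

\begin{lemma}\label{lem:clopenselector}
There is a selector $S$ which is a $\bP^1_1$-map and such that $\{S\}$ is adequate for $\bD^0_1$.
\end{lemma}

\begin{proof}
Let $C_S$ consist of the codes $x$ of triples $(T,e,g)$, where $T\subseteq\Fin$ is a nonempty well-founded tree, $e:\Fin\to2$, and $g\in\omega^\omega$. Let $\mathcal C_x$ be the set of all $X$ whose shortest initial segment $s$ outside $T$ has $e(s)=1$. Every clopen set has this form.

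Let $\prec$ be the Kleene--Brouwer ordering of $T$, a well-ordering in which proper extensions come first. Given $A$, put $\varepsilon(s)=e(s)$ for $s\notin T$, and define $\varepsilon(s)$ and $H_s$ for $s\in T$ by recursion on $\prec$. Let $H'\subseteq\psi(A,x)$ be the canonical pseudo-intersection of the sets $H_t$ with $t\prec s$. Let $\varepsilon(s)$ be the least value that $\varepsilon(s\cup\{n\})$ takes for infinitely many $n\in H'$ above $s$, and let $H_s$ be the set of those $n$. The sets $H_s$ are infinite and $\subseteq^*$-decreasing. Let $S(A,x)\subseteq\psi(A,x)$ be their canonical $g$-sparse pseudo-intersection. The step of the recursion is Borel, so $S$ is a $\bP^1_1$-map by Fact \ref{fact:recursion}.

For all sparse $X\subseteq S(A,x)$, we have $X(i)\in H_{r_i(X)}$ as long as $r_i(X)\in T$. So $\varepsilon$ is constant on the initial segments of $X$, up to and including the first one outside $T$. Thus $S(A,x)$ settles $\mathcal C_x$ with value $\varepsilon(\emptyset)$.
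\end{proof}

\begin{theorem}\label{thm:NW}
There is a Nash-Williams tall ideal which is not Galvin. Moreover, it contains an analytic tall ideal that satisfies condition (c) of Theorem \ref{thm:extension} but is not contained in any $p^+$ ideal.
\end{theorem}

\begin{proof}
Take $S$ from Lemma \ref{lem:clopenselector}. The ideal $\I=\I_{\{S\}}$ is Nash-Williams by Lemma \ref{lem:tree} and Fact \ref{fact:NW}. We use the approximation $\widetilde S(A,x,B)=S(A,x)$, and write $D_n$ for $D_w$ when $w$ has length $n$. These are $\bP^1_1$-maps, so the set
\[
\mathcal T=\{B\in\Inf:(\forall n,k)(\text{if $D_n(B)$ is defined, then $E_k(D_n(B))$ does not split $B$})\}
\]
is analytic. Let $B\in\mathcal T$ and $B'\in[B]^\omega$. Whenever $D_n(B)$ is defined, we have $\ell(D_n(B),B')=\ell(D_n(B),B)$. By induction, $D_n(B')$ and $D_n(B)$ are equal or both undefined. So $B$ is homogeneous for every $\mathcal D_{w,k}$, and $B\in\I$ by Lemma \ref{lem:decode}. Therefore $\mathcal T$ and the finite sets generate an analytic ideal $\J\subseteq\I$.

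Let $\U$ be any ultrafilter. Put $A_0=\omega$. Given $A_n$, let $x_n(k)=1$ if and only if $E_k(A_n)\in\U$, and put $A_{n+1}=S(A_n,x_n)$ if $x_n\in C_S$; otherwise stop. Consider those sets $E_k(A_n)$ and $\omega\setminus E_k(A_n)$ that belong to $\U$. If $B$ is a pseudo-intersection of this countable family, then by induction $D_n(B)$ and $A_n$ are equal or both undefined, so $B\in\mathcal T$.

Since every infinite set belongs to an ultrafilter, $\J$ is tall. Hence $\I$ is tall, and it is not Galvin by Theorem \ref{thm:galvin}. Taking for $\U$ an extension of the dual filter of a $p^+$ ideal, we see that no such ideal contains $\mathcal T$. Finally, by Lemma \ref{lem:scheme}, every scheme has a convergent set in $\I^+\subseteq\J^+$.
\end{proof}

\subsection{A selector for Borel partitions}

There is no Borel choice of homogeneous sets for open partitions \cite{GU}. We get around this with an idea from the theory of encodable sets (see \cite{Solovay}): a fast growing function bounds the witnesses of countably many analytic statements, and so it can be used to decide them. Call a total map between spaces \textit{tame} if it has a total approximation of finite rank.

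\begin{lemma}\label{lem:tame}
Let $P$ and $Q$ be spaces.
\begin{itemize}
\item[(1)] Compositions and pairings of tame maps are tame.
\item[(2)] A map $\Phi:P\to Q\subseteq2^\omega$ is tame if each set $\{p:\Phi(p)(k)=1\}$ is analytic. In particular, Borel maps are tame.
\item[(3)] If $R\subseteq P\times Q$ is analytic and projects onto $P$, then $R$ contains the graph of a tame map from $P$ to $Q$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Compose or pair the approximations, using the same $B$ in both.

(2) Write the $k$-th set as the projection of a closed set $C_k\subseteq P\times\omega^\omega$. Let $\widetilde\Phi(p,B)(k)=1$ if and only if there are $j\in\omega$ and $w\in\omega^\omega$ such that $(p,w)\in C_k$ and $w(i)\leq B(i)+j$ for all $i$. For fixed $j$ this is a closed condition on $(p,B)\in P\times\Inf$, because the witnesses along a convergent sequence are bounded in each coordinate and so have a convergent subsequence. Hence $\widetilde\Phi$ has rank at most $2$. If $\Phi(p)(k)=0$, then $\widetilde\Phi(p,B)(k)=0$ for every $B$. If $\Phi(p)(k)=1$, then $\widetilde\Phi(p,B)(k)=1$ for all fast $B$. So $\widetilde\Phi$ approximates $\Phi$. Replacing its values outside the $G_\delta$ set $Q$ by a fixed point of $Q$ keeps the rank finite.

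(3) We follow the proof of the Jankov--von Neumann theorem. Let $(f_0,f_1):\omega^\omega\to P\times Q$ be continuous with range $R$. The map $p\mapsto T_p=\{u\in\omega^{<\omega}:p\in f_0[N_u]\}$ is tame by (2). Each $T_p$ is a nonempty tree without terminal nodes, and its leftmost branch $w_p$ is a Borel function of $T_p$. By continuity $f_0(w_p)=p$, so $p\mapsto f_1(w_p)$ is as required.
\end{proof}

\begin{lemma}\label{lem:step}
There is a tame map which assigns to each $A\in\Inf$ and each sequence $\{\F_n\}_{n\in\omega}$ of subsets of $\Fin$ a set $H\in[A]^\omega$ that settles every $\Op_{\F_n}$, together with the sequence of values.
\end{lemma}

\begin{proof}
Call $H\in[A]^\omega$ \textit{good} if, whenever $n\leq m\in H$ and $y_0<z_0<\dots<y_{k-1}<z_{k-1}$ are in $H/m$ with $\{z_i:i<k\}\in\F_n$, some initial segment of $\{y_i:i<k\}$ is in $\F_n$. This is a Borel relation. Good sets exist: use $\varphi_n(X)=\min\{k:r_k(X)\in\F_n\}$ on $\Op_{\F_n}$ in the proof of Lemma \ref{lem:comparison}, and apply \eqref{eq:compare} to a homogeneous subset of $A$. By Lemma \ref{lem:tame}(3), a good set $H$ can be chosen by a tame map, and it settles each $\Op_{\F_n}$ by Lemma \ref{lem:interleave}. The value is $0$ if and only if $[M]^{<\omega}\cap\F_n=\emptyset$ for some $M\in[H]^\omega$. This condition is analytic in $(H,\F_n)$, so parts (1) and (2) of Lemma \ref{lem:tame} finish the proof.
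\end{proof}

A \textit{Borel code} is a point $x\in2^\omega$ coding a well-ordering $\prec_x$ of a subset of $\omega$, families $\F_{a,i}\subseteq\Fin$ for $a,i\in\omega$, a relation $R\subseteq\omega^4$, and a function $g_x\in\omega^\omega$. For $a$ in the field of $\prec_x$ and $i\in\omega$, it determines recursively the sets
\[
\X_{a,i}=\Op_{\F_{a,i}}\cup\bigcup\{\Inf\setminus\X_{b,j}:b\prec_xa\,\wedge\,(a,i,b,j)\in R\}.
\]
Every $\bS^0_\alpha$ set $\X$ occurs among the sets of some code, in which $g_x$ and an ordering $\prec_x$ of type greater than $\alpha$ can be prescribed. Indeed, there are countable families $\mathfrak F_\delta\subseteq\bS^0_{1+\delta}$, for $\delta\leq\alpha$, such that $\X\in\mathfrak F_\alpha$ and, for $\delta>0$, each member of $\mathfrak F_\delta$ is a union of complements of members of earlier families. We list $\mathfrak F_\delta$ at the $\delta$-th element of the ordering.

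\begin{proposition}\label{prop:selector}
There are a selector $S$, with $C_S$ the set of Borel codes, and an approximation $\widetilde S$ of $S$ such that:
\begin{itemize}
\item[(1)] $S(A,x)$ is $g_x$-sparse and settles all the sets determined by $x$.
\item[(2)] $\widetilde S$ is a $\bP^1_1$-map.
\item[(3)] For each well-ordering $\prec$ of type $\gamma$, there is a total map of rank less than $\gamma+\omega$ that agrees with $\widetilde S(A,x,B)$ whenever $x$ is a Borel code with ordering $\prec$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $A$ and a Borel code $x$. By recursion on $\prec_x$, we define $\subseteq^*$-decreasing infinite sets $H_a\subseteq\psi(A,x)$ and functions $\varepsilon_a:\omega\times\Fin\to2$ such that $H_a$ settles each $\X_{a,i}[s]$ with value $\varepsilon_a(i,s)$.

At step $a$, let $H'\subseteq\psi(A,x)$ be the canonical pseudo-intersection of the sets $H_b$ with $b\prec_xa$. With $\langle\cdot,\cdot\rangle$ a pairing function on $\omega$, let $\mathcal V_{i,s}$ be the set of all $Y\in\Inf$ such that $s\cup Y\in\Op_{\F_{a,i}}$ or
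\[
\varepsilon_b\bigl(j,\,s\cup r_{\langle b,j\rangle+1}(Y)\bigr)=0\quad\text{for some $b\prec_xa$ and $j$ with }(a,i,b,j)\in R.
\]
This set is open, and its definition provides a family of finite sets generating it as a Borel function of $x$, $a$ and the earlier $\varepsilon_b$. By Lemma \ref{lem:reading}, for all sparse $Y\subseteq H'$ we have $Y\in\X_{a,i}[s]$ if and only if $Y\in\mathcal V_{i,s}$. Let $(H_a,\varepsilon_a)$ be the result of applying the map of Lemma \ref{lem:step} to $H'$ and the countably many sets $\mathcal V_{i,s}$. Then $H_a$ settles $\X_{a,i}[s]$ with value $\varepsilon_a(i,s)$, as required.

Let $S(A,x)\subseteq\psi(A,x)$ be the canonical $g_x$-sparse pseudo-intersection of all the sets $H_a$. This gives (1). By construction,
\[
S(A,x)=\Phi\bigl(A,x,\Psi^*((A,x),\prec_x)\bigr),
\]
where $\Phi$ is Borel and the step $\Psi$ is a Borel map followed by the map of Lemma \ref{lem:step}. Both are tame. Take approximations $\widetilde\Phi$ and $\widetilde\Psi$ of finite rank, regard $B$ as an additional parameter of the recursion, and put
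\[
\widetilde S(A,x,B)=\widetilde\Phi\bigl(A,x,\widetilde\Psi^*((A,x,B),\prec_x),B\bigr).
\]
The computation of $S(A,x)$ evaluates $\Psi$ at countably many points and $\Phi$ at one point. For all fast $B$, the approximations are correct at all these points. By induction on $\prec_x$ the two recursions then agree, so $\widetilde S(A,x,B)=S(A,x)$. Items (2) and (3) follow from Fact \ref{fact:recursion}.
\end{proof}

\subsection{Galvin tall ideals with non-Ramsey Borel or analytic sets}

\begin{theorem}\label{thm:levels}
Let $\lambda=\omega^\delta$, where $1\leq\delta<\omega_1$. There is a tall ideal which is $\bS^0_\alpha$-Ramsey for all $1\leq\alpha<\lambda$ but is not $\bD^0_\lambda$-Ramsey. In particular, there is a Galvin tall ideal $\I$ for which some $\bD^0_\omega$ set is not $\I^+$-Ramsey.
\end{theorem}

\begin{proof}
For each $\gamma<\lambda$, fix a well-ordering of type $\gamma$ of a subset of $\omega$, and let $S_\gamma$ be the restriction of the selector of Proposition \ref{prop:selector} to the codes with this ordering. The countable family $\mathfrak S=\{S_\gamma:\gamma<\lambda\}$ is adequate for $\bigcup_{\alpha<\lambda}\bS^0_\alpha$. By Lemma \ref{lem:tree}, $\I_{\mathfrak S}$ is a $\bS^0_\alpha$-Ramsey ideal for all $1\leq\alpha<\lambda$.

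Each $S_\gamma$ has a total approximation of rank less than $\gamma+\omega\leq\lambda$. The ordinals below $\lambda$ are closed under addition, so every map $D_w$ has rank less than $\lambda$, and every set $\mathcal D_{w,k}$ is $\bD^0_\lambda$. By Lemma \ref{lem:decode}, the ideal $\I_{\mathfrak S}$ is tall and no positive set settles all these sets. By Proposition \ref{prop:parallel}, it is not $\bD^0_\lambda$-Ramsey.
\end{proof}

Since $\alpha\cdot\omega$ is the least power of $\omega$ above $\alpha$, Theorems \ref{thm:climb} and \ref{thm:levels} combine as follows.

\begin{corollary}
Let $1\leq\alpha,\beta<\omega_1$. Every $\bS^0_\alpha$-Ramsey ideal is $\bS^0_\beta$-Ramsey if and only if $\beta<\alpha\cdot\omega$.
\end{corollary}

\begin{theorem}\label{thm:borel}
There is a tall ideal $\I$ such that every Borel subset of $\Inf$ is $\I^+$-Ramsey, but some analytic subset of $\Inf$ is not.
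\end{theorem}

\begin{proof}
Take $S$ and $\widetilde S$ from Proposition \ref{prop:selector}, and let $\I=\I_{\{S\}}$. By Lemma \ref{lem:tree}, all Borel sets are $\I^+$-Ramsey. The maps $D_w$ are $\bP^1_1$-maps, so the sets $\mathcal D_{w,k}$ are coanalytic. By Lemma \ref{lem:decode} and Proposition \ref{prop:parallel}, the ideal $\I$ is tall and some coanalytic set is not $\I^+$-Ramsey. Neither is its complement.
\end{proof}

We have arrived at the following chain of properties of ideals:
\begin{gather*}
\text{Semiselective}\;\Longrightarrow\;\bS^1_1\text{-Ramsey}\;\Longrightarrow\;\text{Borel-Ramsey}\;\Longrightarrow\;\cdots\;\Longrightarrow\;\bS^0_{\omega^2}\text{-Ramsey}\\
\Longrightarrow\;\bS^0_{\omega}\text{-Ramsey}\;\Longrightarrow\;\text{Galvin}\;\Longrightarrow\;\text{Nash-Williams}.
\end{gather*}
None of the arrows can be reversed: the first by \cite[Example 2.2]{Farah}, and the others by Theorems \ref{thm:NW}, \ref{thm:levels} and \ref{thm:borel}. For coanalytic ideals, Theorem \ref{thm:frechet} shows that every property in the chain is equivalent to being Fr\'echet.

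\end{document}
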